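\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\TK}{\mathsf{T}K}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof for balanced subdivisions of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision of a graph is balanced if the paths replacing its edges all have the same length. Luan, Tang, Wang and Yang, and independently Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu, proved that average degree $O(k^2)$ forces a balanced subdivision of $K_k$. This is the optimal form of a conjecture of Thomassen. We give a short proof in which the only quoted result is the Lov\'asz local lemma. The paths of the subdivision are chosen independently at random, and convexity reduces the theorem to finding a single path of prescribed length and small weight. The same argument shows that average degree $O(k)$ suffices in $C_4$-free graphs.
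\end{abstract}

\section{Introduction}

A \emph{subdivision} of a graph $H$, written $\mathsf{T}H$, arises when the edges of $H$ are replaced with internally vertex-disjoint paths. The vertices inherited from $H$ are its \emph{branch vertices}. Mader \cite{Mader} showed in 1967 that a large enough constant average degree forces a $\TK_k$. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that $O(k^2)$ is enough, and complete bipartite graphs show that this order is correct. For $C_4$-free graphs, Liu and Montgomery \cite{LM1} lowered the bound to $O(k)$, as Mader had conjectured.

These results do not prescribe the lengths of the paths. If all the paths have length $z$, the subdivision is called \emph{balanced} and is written $\mathsf{T}H^{(z)}$. Thomassen proposed the following strengthening of Mader's theorem.

\begin{conjecture}[\cite{Th1}]\label{conj}
For each $k$, every graph of sufficiently large average degree has a balanced subdivision of $K_k$.
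\end{conjecture}

Liu and Montgomery \cite{LM2} proved Conjecture~\ref{conj}, and Wang \cite{Wang} obtained the bound $k^{2+o(1)}$. The optimal order was then found by Luan, Tang, Wang and Yang \cite{LTWY} and, independently, by Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu \cite{GHLPW}. Our purpose is to give a short proof of their theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all $k\ge2$, every graph with average degree at least $ck^2$ contains a $\TK_k^{(z)}$ for some $z\in\mathbb N$.
\end{theorem}

Equivalently, average degree $d$ forces a balanced subdivision of a clique of order $\Omega(\sqrt d)$. With little extra work, the proof also yields the second theorem of \cite{LTWY}.

\begin{theorem}\label{thm:c4}
There is an absolute constant $c$ such that, for all $k\ge2$, every $C_4$-free graph with average degree at least $ck$ contains a $\TK_k^{(z)}$ for some $z\in\mathbb N$.
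\end{theorem}

Both \cite{LTWY} and \cite{GHLPW} pass to an expander and distinguish three ranges of density. The densest range is settled by dependent random choice. The sparsest is quoted from \cite{Wang}, which in turn relies on the machinery of \cite{LM2}. In the middle range, large trees called units are attached to the branch vertices, and gadgets that adjust lengths are given large ends of their own, so that all of them survive while the paths are embedded one by one. Extensions to other graphs appear in \cite{KLTWYY,HJYY}. Dragani\'c \cite{Dra} recently sketched a short approach to balanced subdivisions, but it requires average degree $2^{C\log^*n}$ in an $n$-vertex graph.

We use one construction for all densities, with no units and no large ends. It rests on two ideas. First, if each path can be drawn from a distribution that is well spread in the $\ell^2$ sense, then the local lemma makes all the paths disjoint at once. Such a distribution exists provided that, for each weighting of the vertices, there is \emph{one} light path of the right length. Second, a suitably chosen expander still contains an expander on $90\%$ of its vertices after any small set is deleted. So while building that one path we can keep moving to a fresh expander.

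Several ingredients are borrowed. Sublinear expanders and the extremal choice that produces them are due to Koml\'os and Szemer\'edi \cite{KS}. Adjusting lengths by a chain of even cycles, and the limited contact between a ball and a shortest path, come from Liu and Montgomery \cite{LM1,LM2}. The parameter $\kappa$ that covers both theorems is taken from \cite{LTWY}. Lemma~\ref{lem:dual} is the known duality between extremal length and the overlap of random paths (see \cite{APC}), and Lemma~\ref{lem:route} is a finite relative of Thomassen's theorem \cite{Th2} that isoperimetric inequalities give flows of finite energy. Routing in expanders by random paths and the local lemma goes back at least to \cite{BFU}; see \cite{LiM} for a recent use of that combination. Lemma~\ref{lem:host} uses a standard maximal matching argument (see \cite[Section 3]{LL} and the references there), and the appendix adapts an argument of Fox and Sudakov \cite{FS}.

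Section~\ref{sec:prelim} states the main lemma (Lemma~\ref{lem:main}) and deduces both theorems from it. Section~\ref{sec:main} proves that lemma, and Section~\ref{sec:tools} supplies the tools.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|G|$, $e(G)$, $d(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, and average, minimum and maximum degree of $G$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $\vol(X)$ be the sum of the degrees of the vertices of $X$. The length of a path $P$ is $l(P)$, and may be zero. A path is \emph{from $A$ to $B$} if its first vertex is in $A$ and its last is in $B$; its other vertices are unrestricted.

A \emph{weight} is a function $w\colon V(G)\to\mathbb R_{\ge0}$. For a vertex set or subgraph $X$, we write $w(X)$ for the sum of $w$ over its vertices. Norms and inner products are Euclidean. At most $\|w\|^2/\theta^2$ vertices have weight above $\theta>0$.

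Throughout, $d$ is an integer larger than a suitable absolute constant, and
\[
\kappa=\sqrt d\quad\text{(for Theorem~\ref{thm:main})}\qquad\text{or}\qquad \kappa=d\quad\text{(for Theorem~\ref{thm:c4})}.
\]
For Theorem~\ref{thm:main} alone, the reader may skip every mention of $C_4$. We fix $\eta=10^{-5}$ and $\gamma=\eta^5$. All constants implicit in $O(\cdot)$ are absolute.

\subsection{Sublinear expanders}

A polynomial rate of expansion is enough for us, and it shortens the calculations.

\begin{defn}[Expander]
A graph $H$ is an \emph{expander} if $\delta(H)\ge3d$ and
\[
|N(X)|\ge\frac{\kappa^2}{1600}\left(\frac{|X|}{\kappa^2}\right)^{9/10}
\qquad\text{whenever }\kappa^2\le|X|\le|H|/2 .
\]
\end{defn}

A ball in an expander keeps growing even if some vertices are withheld at each step.

\begin{lemma}\label{lem:grow}
Let $X_0\subseteq X_1\subseteq\cdots$ be vertex sets in an expander $H$. Suppose that $|X_0|\ge\kappa^2$ and that $|N(X_{r-1})\setminus X_r|\le2\gamma\kappa^2(r+1)^4$ for all $r\ge1$. Then $|X_r|>|H|/2$ for all $r\ge\eta^{-1}(|H|/\kappa^2)^{1/10}$.
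\end{lemma}

\begin{proof}
It suffices to show that $|X_r|\ge\kappa^2(1+\eta r)^{10}$ as long as $|X_r|\le|H|/2$. This holds for $r=0$. For $r\ge1$, put $y=1+\eta(r-1)\ge\max\{1,\eta r\}$, so that $2\gamma(r+1)^4\le32\gamma r^4\le32\eta y^9$. By induction and expansion,
\[
|X_r|/\kappa^2\ge y^{10}+y^9/1600-32\eta y^9\ge y^{10}+20\eta y^9\ge(y+\eta)^{10}.\qedhere
\]
\end{proof}

\subsection{Random paths}

The \emph{load} of a random path $P$ is the weight $f(v)=\PP(v\in V(P))$. If $w$ is a weight and $P'$ is an independent random path with load $f'$, then
\begin{equation}\label{eq:load}
\EE\, w(P)=\langle w,f\rangle\le\|w\|\|f\|
\qquad\text{and}\qquad
\PP(P\text{ meets }P')\le\langle f,f'\rangle\le\|f\|\|f'\|.
\end{equation}
The first inequality has the following converse.

\begin{lemma}\label{lem:dual}
Let $\mathcal R$ be a family of random paths whose loads form a compact convex set. Suppose that for every weight $w$ with $\|w\|=1$, some $P\in\mathcal R$ has $\EE\,w(P)\le b$. Then some member of $\mathcal R$ has load of norm at most $b$.
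\end{lemma}

\begin{proof}
Let $f$ be the load of least norm. By convexity, $\langle f,g-f\rangle\ge0$ for every load $g$ in the set. The hypothesis with $w=f/\|f\|$ gives such a $g$ with $\|f\|\le\langle w,g\rangle\le b$.
\end{proof}

We use the Lov\'asz local lemma in the following form.

\begin{lemma}[\cite{AS}]\label{lem:lll}
Let $(P_p)_{p\in I}$ be finitely many independent random variables. For distinct $p,q\in I$, let $E_{pq}=E_{qp}$ be an event determined by $P_p$ and $P_q$. If $\sum_{q\ne p}\PP(E_{pq})\le1/8$ for every $p$, then with positive probability none of these events occurs.
\end{lemma}

This is \cite[Lemma 5.1.1]{AS} with $x_{pq}=2\PP(E_{pq})$. Indeed, the numbers $x$ of the events sharing an index with $E_{pq}$ sum to at most $1/2$, so the product of the corresponding factors $1-x$ is at least $1/2$.

\subsection{Main results}

We first pass to a subgraph whose degrees are under control.

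\begin{defn}[Host]
A bipartite graph $G$ is a \emph{host} if the following hold.
\begin{itemize}
\item[$\mathbf{A1}$] $d(G)\ge10d$, and every subgraph of $G$ has average degree at most $40d$.
\item[$\mathbf{A2}$] $\Delta(G)\le6400d\kappa^2$.
\item[$\mathbf{A3}$] $G$ is $\TK^{(2)}_{\lfloor\kappa\rfloor}$-free if $\kappa=\sqrt d$, and $C_4$-free if $\kappa=d$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:host}
Let $2\le k\le\kappa$. Let $G$ be a graph with $d(G)\ge40d$ and no balanced subdivision of $K_k$, which is $C_4$-free if $\kappa=d$. Suppose that every graph with fewer than $|G|$ vertices and average degree at least $40\kappa^2$ has a balanced subdivision of $K_k$. Then $G$ contains a host.
\end{lemma}

The short proof is in Section~\ref{sec:host}. Our main lemma provides well-spread paths of one fixed length.

\begin{lemma}\label{lem:main}
There is an absolute constant $K$ such that every host has a subgraph $G$ with $\delta(G)\ge3d$ for which some $z\in\mathbb N$ has the following property. Let $A,B,S\subseteq V(G)$, where $A\cup B$ lies in one part of $G$, $|A|,|B|\ge2\kappa^2$ and $|S|\le\gamma\kappa^2$. Then there is a random path in $G-S$ from $A$ to $B$, of length exactly $z$, whose load has norm at most $K/\kappa$.
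\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=c_1k^2$ and $\kappa=\sqrt d$, where $c_1$ is a large absolute integer. Suppose that some graph with average degree at least $40d$ has no balanced subdivision of $K_k$, and take one with fewest vertices. It contains a host by Lemma~\ref{lem:host}. Let $G$ and $z$ be given by Lemma~\ref{lem:main}.

Choose a set $S$ of $k\le\gamma\kappa^2$ vertices in one part of $G$. Independently for each pair $p=\{a,b\}\subseteq S$, let $P_p$ be the random path in $G-S$ from $N(a)$ to $N(b)$ given by Lemma~\ref{lem:main}. By \eqref{eq:load}, for each $p$,
\[
\sum_{q\ne p}\PP(P_p\text{ meets }P_q)\le k^2K^2/d\le1/8 .
\]
By Lemma~\ref{lem:lll}, the paths are pairwise disjoint with positive probability. They then form a $\TK_k^{(z+2)}$ with branch vertices $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c4}]
Let $d=\kappa=c_2k$, where $c_2\ge c_1$ is a large absolute integer. Suppose that some $C_4$-free graph with average degree at least $40d$ has no balanced subdivision of $K_k$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:host}, it contains a host. Let $G$ and $z$ be given by Lemma~\ref{lem:main}.

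Choose a set $S_0$ of $k$ vertices in one part of $G$. Any two have at most one common neighbour, so there are disjoint sets $N_a\subseteq N(a)$ of size $2d$, for $a\in S_0$. Give each $y\in N_a$ exactly $d$ \emph{children} among its neighbours other than $a$. As $G$ is $C_4$-free, the children of the vertices of $N_a$ form a set $A_a$ of size $2\kappa^2$, each member of which has a unique parent in $N_a$. Let $S=S_0\cup\bigcup_aN_a$, so that $|S|\le3kd\le\gamma\kappa^2$.

Independently for each pair $p=\{a,b\}\subseteq S_0$, let $P_p$ be the random path in $G-S$ from $A_a$ to $A_b$ given by Lemma~\ref{lem:main}, and let $f_p$ be its load. Extend $P_p$ to an $a,b$-path of length $z+4$ through the parents $y_{p,a}\in N_a$ and $y_{p,b}\in N_b$ of its ends. The extended paths for $p$ and $q$ are internally disjoint unless $P_p$ meets $P_q$, or $p\cap q=\{a\}$ and $y_{p,a}=y_{q,a}$. Let $E_{pq}$ be the event that one of these occurs.

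The probability that $y_{p,a}=y$ is at most the sum of $f_p$ over the $d$ children of $y$. Hence, by Cauchy--Schwarz, $\sum_y\PP(y_{p,a}=y)^2\le d\|f_p\|^2\le K^2/d$, and therefore $\PP(y_{p,a}=y_{q,a})\le K^2/d$. Together with \eqref{eq:load}, this gives
\[
\sum_{q\ne p}\PP(E_{pq})\le k^2K^2/d^2+2kK^2/d\le1/8 .
\]
Lemma~\ref{lem:lll} now yields a $\TK_k^{(z+4)}$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

\subsection{Gadgets}

We start with a simple observation.

\begin{prop}\label{prop:ball}
In a subgraph of a host with minimum degree at least $2d$, every vertex has at least $\kappa^2$ vertices within distance two.
\end{prop}

\begin{proof}
If $\kappa^2=d$, the neighbours suffice. If $\kappa=d$, then $2d$ neighbours have $2d-1$ further neighbours each, and these are all distinct because there is no $C_4$.
\end{proof}

In particular, an expander $G$ in a host has $n\ge\kappa^2$ vertices. For such a $G$ we write
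\begin{equation}\label{eq:par}
\lambda=(n/\kappa^2)^{1/10}\ge1,\qquad m=\lceil\lambda/\eta\rceil,\qquad z=40m^2=O(\lambda^2).
\end{equation}
We need two gadgets in $G$. The second is a one-ended version of the adjuster of \cite{LM2}.

\begin{defn}[Route]
An \emph{$(A,S)$-route} is a random path in $G-S$ of length at most $m$ that starts in $A$, and that ends at any given vertex with probability at most $2/n$.
\end{defn}

\begin{defn}[Adjuster]
A \emph{$(t,j)$-adjuster} from a set $A$ to a vertex $x$ is a set $U$ of at most $2t+1$ vertices such that $G[U]$ has paths from $A$ to $x$ of each of the lengths $t,t-2,\dots,t-2j$.
\end{defn}

\subsection{Proof of Lemma~\ref{lem:main}}

We use three tools, proved in Section~\ref{sec:tools}. The first allows us to replace a used expander with a fresh one.

\begin{lemma}\label{lem:robust}
Every host contains an expander $G$, with $n$ vertices say, such that for every $W\subseteq V(G)$ with $|W|\le\kappa^2\lambda^4/400$, the graph $G-W$ contains an expander with at least $0.9n$ vertices.
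\end{lemma}

In the other two, $G$ is an $n$-vertex expander in a host, and $m$ is as in \eqref{eq:par}.

\begin{lemma}\label{lem:route}
If $A,S\subseteq V(G)$ satisfy $|A|\ge2\kappa^2$ and $|S|\le\gamma\kappa^2$, then there is an $(A,S)$-route whose load has norm at most $K_0/\kappa$, where $K_0=2/\sqrt\gamma$.
\end{lemma}

\begin{lemma}\label{lem:cycle}
Let $H\subseteq G$ be an expander and let $x\in V(H)$. Then $H-x$ has diameter at most $3m$. Moreover, $H$ has a cycle $C$ through $x$, of length at most $3m+2$, such that $H-V(C)$ has diameter at most $3m$ and contains a neighbour of every vertex of $C-x$.
\end{lemma}

Here is the plan. By Lemma~\ref{lem:dual}, we need only one light path of length $z$. We delete the heavy vertices and follow a route from $A$ into an expander in what remains. There we pass through a short cycle, which offers two lengths differing by two. We then move to a fresh expander avoiding everything used so far, and repeat. When the path is long enough, we leave along a route to $B$. To keep this last route available, we add its load to the weight at the outset.

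\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $G$ from Lemma~\ref{lem:robust} and $z$ from \eqref{eq:par}. Fix $A,B,S$ as in the statement, and a weight $w$ with $\|w\|=1$. We shall find a path $P$ in $G-S$ from $A$ to $B$ with $l(P)=z$ and $w(P)=O(1/\kappa)$. Lemma~\ref{lem:dual}, applied to all distributions on paths of length $z$ from $A$ to $B$ in $G-S$, then completes the proof.

Let $R_A$ and $R_B$ be the $(A,S)$-route and $(B,S)$-route from Lemma~\ref{lem:route}, and let $f$ be the load of $R_B$. Put $u=w+\kappa f$, so that $\|u\|\le1+K_0$, and let
\[
W=S\cup\left\{v: u(v)>\frac{40\|u\|}{\kappa\lambda^2}\right\}.
\]
Then $|W|\le\gamma\kappa^2+\kappa^2\lambda^4/1600\le\kappa^2\lambda^4/800$. Since $z=O(\lambda^2)$,
\begin{equation}\label{eq:light}
u(Y)=O(1/\kappa)\qquad\text{for every }Y\subseteq V(G)\setminus W\text{ with }|Y|\le3z .
\end{equation}
Call an expander \emph{large} if it lies in $G-W$ and has at least $0.9n$ vertices. As $d$ is large, $3z\le\kappa^2\lambda^4/800$. So, by Lemma~\ref{lem:robust}, any set of at most $3z$ vertices is avoided by some large expander. Note also that a route ends outside a given large expander with probability at most $1/5$.

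Fix a large expander $H_0$. By \eqref{eq:load} and Markov's inequality, $u(R_A)\le4\|u\|K_0/\kappa$ with probability at least $3/4$. Take an outcome of $R_A$ that satisfies this and ends in $H_0$, and stop it at its first vertex in $H_0$. This gives a path $P_A$ in $G-S$ that starts in $A$ and has $l(P_A)\le m$ and $u(P_A)=O(1/\kappa)$.

\begin{claim}\label{claim:chain}
There are $U,x,H,t,j$ with $z\le t\le z+6m$ such that the following hold.
\begin{itemize}
\item[$\mathbf{B1}$] $U$ is a $(t,j)$-adjuster from $A$ to $x$, and $t\le m+6mj$.
\item[$\mathbf{B2}$] $H$ is a large expander and $U\cap V(H)=\{x\}$.
\item[$\mathbf{B3}$] $U\setminus V(P_A)$ is disjoint from $W$.
\end{itemize}
\end{claim}

\begin{proof}
Properties $\mathbf{B1}$--$\mathbf{B3}$ hold with $U=V(P_A)$, $H=H_0$, $t=l(P_A)$ and $j=0$, where $x$ is the last vertex of $P_A$. It therefore suffices to show that whenever they hold with $t<z$, they also hold with some $t'$ satisfying $t<t'\le t+6m$.

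Let $C$ be the cycle through $x$ in $H$ given by Lemma~\ref{lem:cycle}. Its length is even, say $2r$, where $2\le r\le2m-1$. Choose $y\in V(C)$ so that the two $x,y$-paths in $C$ have lengths $r-1$ and $r+1$. Since $|U\cup V(C)|\le3z$, some large expander $H'$ avoids $U\cup V(C)$. The graphs $H$ and $H'$ share a vertex, which must lie in $H-V(C)$. By Lemma~\ref{lem:cycle}, there is a path $Q$ in $H$ from $y$ to $V(H')$, of length at most $3m+1$, that meets $C$ only in $y$. Stop $Q$ at its first vertex $x'$ in $H'$. Put
\[
U'=U\cup V(C)\cup V(Q)\qquad\text{and}\qquad t'=t+r+1+l(Q),
\]
so that $t<t'\le t+6m$ and $|U'|=|U|+2r-1+l(Q)\le2t'+1$.

By $\mathbf{B2}$, $C\cup Q$ meets $U$ only in $x$. So any path in $G[U]$ from $A$ to $x$ can be continued along either $x,y$-path of $C$ and then along $Q$. Hence $U'$ is a $(t',j+1)$-adjuster from $A$ to $x'$. Finally, $U'\cap V(H')=\{x'\}$, and the new vertices lie in $H\subseteq G-W$. Thus $U',x',H',t',j+1$ satisfy $\mathbf{B1}$--$\mathbf{B3}$.
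\end{proof}

Take $U,x,H,t,j$ from Claim~\ref{claim:chain}. As $m+6mj\ge z=40m^2$, we have $j\ge6m$. Also $|U|\le2t+1\le3z$, so $u(U)=O(1/\kappa)$ by $\mathbf{B3}$, \eqref{eq:light} and the choice of $P_A$. Since $d$ is large,
\[
\PP(R_B\text{ meets }U)\le f(U)\le u(U)/\kappa=O(1/\kappa^2)\le1/4 .
\]
Furthermore, $w(R_B)>4K_0/\kappa$ with probability at most $1/4$, and $R_B$ ends outside $H$ with probability at most $1/5$. Take an outcome for which none of these three events occurs, and stop it at its first vertex $x^*$ in $H$. This gives a path $P_B$ from $B$ to $x^*$ that avoids $S\cup U$ and has $l(P_B)\le m$ and $w(P_B)=O(1/\kappa)$.

By Lemma~\ref{lem:cycle}, $H$ has an $x,x^*$-path $Q^*$ of length at most $3m+1$. By \eqref{eq:light}, $w(Q^*)=O(1/\kappa)$. Now $Q^*\cup P_B$ is a path from $x$ to $B$, of length $t^*\le5m$, that meets $U$ only in $x$. Joining it to the paths in the adjuster gives paths in $G-S$ from $A$ to $B$ of all the lengths
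\[
t+t^*-2i,\qquad 0\le i\le j .
\]
Each has weight at most $w(U)+w(Q^*)+w(P_B)=O(1/\kappa)$. These lengths are even, because $A\cup B$ lies in one part of $G$. As $z$ is even and $0\le t+t^*-z\le11m\le2j$, one of them equals $z$.
\end{proof}

\section{Proof of main tools}\label{sec:tools}

\subsection{Constructing a host}\label{sec:host}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
Replace $G$ by a minimal subgraph with average degree at least $40d$, and let $n=|G|$. Then $e(G)=20dn$, and every subgraph of $G$ has average degree at most $40d$. Let $L$ be the set of vertices of degree above $6400d\kappa^2$, so that $|L|\le n/(160\kappa^2)$.

Take a maximal family of paths of length two that have distinct middle vertices outside $L$ and distinct pairs of ends inside $L$. Let $M$ be the set of middle vertices, and let $J$ be the graph on $L$ whose edges are the pairs of ends. A $\TK_k^{(z)}$ in $J$ would give a $\TK_k^{(2z)}$ in $G$, so $J$ has no balanced subdivision of $K_k$. As $|L|<n$, the hypothesis gives $|M|=e(J)\le20\kappa^2|L|$. Hence $|L\cup M|\le n/4$, and $L\cup M$ spans at most $5dn$ edges.

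By maximality, the neighbours in $L$ of a vertex outside $L\cup M$ form a clique in $J$, so there are fewer than $k\le d$ of them. Therefore at most $6dn$ edges meet $L$, and $e(G-L)\ge14dn$. A bipartite subgraph of $G-L$ with at least half of its edges is a host.
\end{proof}

\subsection{Constructing expanders robustly}

We reward subgraphs for being small, using two different rates. The graph $G$ will be optimal for the higher rate, and the expanders inside it for the lower rate. Comparing the two will show that the latter cannot be much smaller than $G$.

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
All subgraphs in this proof are non-empty. Define
\[
\beta(x)=d\min\{1,(\kappa^2/x)^{1/10}\}
\qquad\text{and}\qquad
\Phi_i(H)=d(H)+i\beta(|H|)\quad\text{for }i\in\{1,2\}.
\]
The function $\beta$ is non-increasing and takes values in $(0,d]$.

\begin{claim}\label{claim:exp}
Let $H$ be a subgraph of the host with $d(H)\ge6d$ and $\Phi_1(J)\le\Phi_1(H)$ for all $J\subseteq H$. Then $H$ is an expander.
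\end{claim}

\begin{proof}
Let $h=|H|$. Every $J\subseteq H$ satisfies $d(J)\le d(H)-(\beta(|J|)-\beta(h))\le d(H)$. Taking $J=H-v$ for each vertex $v$ gives $\delta(H)\ge d(H)/2\ge3d$.

Let $\kappa^2\le|X|\le h/2$ and $Y=X\cup N(X)$. If $|Y|>3h/4$, then $|N(X)|\ge|X|/2$, which is enough. Otherwise $\beta(h)\le(3/4)^{1/10}\beta(|Y|)\le\frac{39}{40}\beta(|Y|)$. Each edge of $H$ lies in $H[Y]$ or in $H-X$, so
\[
h\,d(H)\le|Y|\bigl(d(H)-\beta(|Y|)/40\bigr)+(h-|X|)\,d(H).
\]
Rearranging and using $\mathbf{A1}$, we obtain
\[
40d\,|N(X)|\ge d(H)\,|N(X)|\ge\frac{|Y|\beta(|Y|)}{40}\ge\frac{d\kappa^2}{40}\left(\frac{|X|}{\kappa^2}\right)^{9/10}.\qedhere
\]
\end{proof}

Let $G$ maximise $\Phi_2$ among the subgraphs of the host, and let $n=|G|$. By $\mathbf{A1}$, $d(G)\ge8d$. For $J\subseteq G$ we have $\Phi_1(J)=\Phi_2(J)-\beta(|J|)\le\Phi_2(G)-\beta(n)=\Phi_1(G)$. So $G$ is an expander by Claim~\ref{claim:exp}. With $\lambda$ as in \eqref{eq:par}, we have $n=\kappa^2\lambda^{10}$ and $\beta(n)=d/\lambda$.

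Let $W\subseteq V(G)$ with $|W|\le\kappa^2\lambda^4/400$. We first check that, in $G$,
\begin{equation}\label{eq:vol}
\vol(W)\le\frac{dn}{200\lambda}.
\end{equation}
By $\mathbf{A3}$ and Lemma~\ref{lem:drc} in the appendix,
\[
\vol(W)\le\frac d\kappa\bigl(n+|W|\sqrt n\bigr)\le\frac{dn}{\kappa}+\frac{dn}{400\lambda},
\]
which proves \eqref{eq:vol} if $\lambda\le\kappa/400$. If $\lambda>\kappa/400$, then $\mathbf{A2}$ gives $\vol(W)\le16d\kappa^4\lambda^4=(16\kappa^2/\lambda^5)\,dn/\lambda$, and \eqref{eq:vol} follows because $\kappa$ is large.

By \eqref{eq:vol}, $d(G-W)\ge d(G)-\beta(n)/100$. Let $H$ maximise $\Phi_1$ among the subgraphs of $G-W$. Then $\Phi_1(H)\ge\Phi_1(G-W)$ and $\Phi_2(H)\le\Phi_2(G)$, so
\[
d(H)+\beta(|H|)\ge d(G)+0.99\beta(n)
\qquad\text{and}\qquad
d(H)+2\beta(|H|)\le d(G)+2\beta(n).
\]
The first inequality gives $d(H)\ge7d$. Thus $H$ is an expander by Claim~\ref{claim:exp}, and $|H|\ge\kappa^2$ by Proposition~\ref{prop:ball}. Subtracting the first inequality from the second gives $\beta(|H|)\le1.01\beta(n)$. Hence $|H|\ge1.01^{-10}n\ge0.9n$.
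\end{proof}

\subsection{Constructing routes}

We grow a ball from $A$, admitting only lighter and lighter vertices as the radius increases.

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Let $w$ be a weight with $\|w\|=1$. For $r\ge0$, put
\[
\theta_r=\frac1{\sqrt\gamma\,\kappa(r+1)^2}
\qquad\text{and}\qquad
Z_r=S\cup\{v:w(v)>\theta_r\},
\]
so that $|Z_r|\le2\gamma\kappa^2(r+1)^4$. Let $X_0=A\setminus Z_0$ and $X_r=X_{r-1}\cup(N(X_{r-1})\setminus Z_r)$ for $r\ge1$. Then $|X_0|\ge\kappa^2$, and Lemma~\ref{lem:grow} gives $|X_m|>n/2$.

Every vertex of $X_r\setminus X_{r-1}$ has a neighbour in $X_{r-1}$. So each $v\in X_m$ is the end of a path $P_v$ in $G[X_m]$ that starts in $X_0$ and has at most one vertex in each of $X_0,X_1\setminus X_0,\dots,X_m\setminus X_{m-1}$. This path avoids $S$, has length at most $m$, and satisfies $w(P_v)\le\sum_r\theta_r\le K_0/\kappa$. Choosing $v\in X_m$ uniformly at random gives an $(A,S)$-route of expected weight at most $K_0/\kappa$.

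The $(A,S)$-routes are the distributions on a finite set of paths that satisfy certain non-strict linear inequalities. Their loads therefore form a compact convex set, and Lemma~\ref{lem:dual} applies.
\end{proof}

\subsection{Constructing a cycle}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $P$ be either empty or a shortest path in $H-x$ between its ends, and let $H_P=H-x-V(P)$. We show that $H_P$ has diameter at most $3m$.

For $v\in V(H_P)$, let $D_r$ be the set of vertices within distance $r$ of $v$ in $H_P$. Two vertices of $P$ with neighbours in $D_r$ are at distance at most $2r+2$ in $H-x$, and hence also along $P$. So $P$ has at most $2r+3$ such vertices. Allowing for $x$, we get
\[
|N_H(D_r)\setminus D_{r+1}|\le2r+4 .
\]
The case $r=0$, for all $v$, shows that $\delta(H_P)\ge3d-4\ge2d$. Thus $|D_2|\ge\kappa^2$ by Proposition~\ref{prop:ball}. As $d$ is large, Lemma~\ref{lem:grow} applies in $H$ with $X_r=D_{r+2}$, and gives $|D_{m+2}|>|H|/2$. Any two such balls meet, so $H_P$ has diameter at most $2m+4\le3m$.

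Taking $P$ empty proves the first assertion. Now let $P$ be a shortest path in $H-x$ between two distinct neighbours of $x$, and let $C$ be the cycle formed by $P$ and $x$. Then $C$ has length at most $3m+2$, and $H-V(C)=H_P$ has diameter at most $3m$. Since $P$ is an induced path of $H$, each of its vertices has at most three neighbours on $C$, and so has a neighbour in $H-V(C)$.
\end{proof}

\appendix

\section{Dependent random choice}

Part (i) below is an unbalanced form of \cite[Theorem 8.1]{FS}, with the random choice replaced by a double count. Part (ii) is the usual K\H{o}v\'ari--S\'os--Tur\'an count.

\begin{lemma}\label{lem:drc}
Let $G$ be an $n$-vertex bipartite graph, let $W\subseteq V(G)$, and let $k\ge2$.\\
{\rm(i)} If $G$ is $\TK_k^{(2)}$-free, then $\vol(W)\le k(n+|W|\sqrt n)$.\\
{\rm(ii)} If $G$ is $C_4$-free, then $\vol(W)\le n+|W|\sqrt n$.
\end{lemma}

\begin{proof}
Let $W_v=N(v)\cap W$, so that $\vol(W)=\sum_v|W_v|$. For a pair $p$ of vertices, let $\cod(p)$ be its number of common neighbours.

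(i) Suppose that some $k$-set $T\subseteq W_v$ has $\sum_{p\subseteq T}1/\cod(p)\le1$. If the pairs of $T$ are listed in increasing order of $\cod$, then the $i$th pair has at least $i$ common neighbours. So we can greedily choose distinct common neighbours for all the pairs. These lie in the part opposite to $T$, and we obtain a $\TK_k^{(2)}$.

Hence there is no such $T$. Averaging over the $k$-subsets of $W_v$, we get
\[
\sum_{p\subseteq W_v}\frac1{\cod(p)}\ge\binom{|W_v|}2\Big/\binom k2\ge\frac{|W_v|^2}{k^2}
\qquad\text{whenever }|W_v|\ge k .
\]
Each pair $p\subseteq W$ lies in exactly $\cod(p)$ of the sets $W_v$. Summing over $v$ therefore gives $\sum_{v:|W_v|\ge k}|W_v|^2\le k^2|W|^2$. By Cauchy--Schwarz, these vertices contribute at most $k|W|\sqrt n$ to $\vol(W)$. The others contribute at most $kn$.

(ii) Each pair lies in at most one $W_v$, so $\sum_{v:W_v\ne\emptyset}(|W_v|-1)^2\le|W|^2$. The bound follows from Cauchy--Schwarz.
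\end{proof}

\end{document}
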